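# Mixtures of arbitrary phylogenies are identifiable up to the parameter-counting bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that mixtures of phylogenetic trees with arbitrary topologies are generically identifiable, even with exponentially many classes. For the general Markov, strand-symmetric and Kimura 3-parameter DNA models on $n$ taxa, the threshold is $4^{n-1}/(6n-8)+O(n^2)$ classes, for every choice of trees. For GTR and GTR+Γ we identify $4^n/\mathrm{poly}(n)$ classes. We also give a polynomial-time algorithm that recovers $n^{\gamma}$ arbitrary topologies, each with its own unknown non-parametric rate distribution, when the branch lengths are slightly perturbed.

## 1. Introduction

Trees are binary and unrooted, with leaf set $[n]$ and $n\ge7$. We root them at an internal vertex when convenient. There are $\kappa\ge2$ states, and $V=(\mathbb R^\kappa)^{\otimes n}$ has a basis $e_\sigma$ indexed by the site patterns $\sigma\in[\kappa]^n$. A root distribution $\pi$ and Markov matrices $M_e$ on the edges determine a pattern distribution in $V$. A *model* assigns to each tree $T$ a parametrized family $p_T:\Theta_T\to V$ of pattern distributions. A *mixture* is a sum $\sum_{i=1}^r w_i\,p_{T_i}(\theta_i)$ with positive weights adding to 1.

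**Definition.** The mixture on $T_1,\dots,T_r$ is *generically identifiable* if the following holds for almost all $(w,\theta)$. Whenever
$$\sum_{i=1}^r w_i\,p_{T_i}(\theta_i)=\sum_{j=1}^s w'_j\,p_{T'_j}(\theta'_j),\qquad s\le r,$$
with arbitrary trees and parameters on the right, we have $s=r$ and, after reordering, $w'_i=w_i$ and $p_{T'_i}(\theta'_i)=p_{T_i}(\theta_i)$.

Single-tree theorems then recover each topology and its numerical parameters, up to relabelling of hidden states [Ch]. With Γ-distributed rates they do so when $\kappa=4$, and for generic GTR parameters with any $\kappa$ [AAR]. Some exceptions must be allowed, because mixtures can mimic other trees [SSH, MS].

### Previous results

- **Arbitrary topologies.** Generic identifiability of the trees was known for $r=2$ under the JC and K2P models [APRS] and the CFN and K3P models [HS]. For $r=3$ it was known only under JC [LS]. Mixtures of group-based models were known to have the expected dimension when $n\ge2r+5$ [B+], where identifiability for more trees is listed as open.
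- **Topologies with shared structure.** Rhodes and Sullivant [RS] treat the general Markov model with $r<\kappa^{\lceil n/4\rceil-1}$ classes on one topology, and more generally trees sharing a deep tripartition. Kagy and Sullivant [KS] extend this to the JC, K2P, K3P and strand-symmetric models. They allow $r\le2^k-k$ when all trees share a tripartition with two parts of size at least $k$.
- **Algorithms.** Mossel and Roch reconstruct one large tree under an unknown non-parametric rate distribution [MR1]. They also reconstruct a fixed number of trees whose leaves are labelled independently at random [MR2]. They call the extension to similar phylogenies "an important open problem".

Mixtures in which each class has its own topology, substitution model and rate distribution are used in practice [W+].

### New results

Let an abelian group $H$ act freely on the states. The *$H$-equivariant model* allows all positive $H$-invariant $\pi$ and all positive Markov matrices with $M_e(hi,hj)=M_e(i,j)$. This includes the general Markov model ($H$ trivial), the strand-symmetric model, CFN, K3P and every general group-based model. Put
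$$N=\frac{\kappa^n}{|H|},\qquad d=\frac{\kappa}{|H|}\bigl(1+(2n-3)(\kappa-1)\bigr),\qquad r^*=\frac Nd=\frac{\kappa^{n-1}}{1+(2n-3)(\kappa-1)}.$$
Here $N$ is the dimension of the space $V^H$ of invariant tensors, which contains the model. The number of parameters of one class, including its weight, is $d$.

**Theorem 1 (sharp threshold).** *In the $H$-equivariant model, let $T_1,\dots,T_r$ be any trees.*

*(a) If $r\le r^*-d^2$, the mixture is generically identifiable.*

*(b) If $r>r^*$, it is not.*

*(c) If $r\ge r^*+d^2$, there is a nonempty open set of parameters whose distributions also arise from a different multiset of $r$ topologies.*

Part (b) is the usual parameter count (compare [CFK]). Since $r^*$ is exponential in $n$ and $d^2=O(n^2)$, that count is essentially the only obstruction. For the general Markov DNA model on 20 taxa, identifiability holds for $r\le2{,}454{,}066{,}322$ and fails for $r>2{,}454{,}267{,}026$. The bound of [RS] is $r<256$, on a single topology.

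For the second theorem, let $\mathcal Q$ be a connected real-analytic submanifold of the reversible rate matrices with positive off-diagonal entries and mean rate 1. A single point is allowed. Examples are JC, K80, F81, HKY and GTR. The *$\mathcal Q$-model* has parameters $Q\in\mathcal Q$ and $t_e>0$, with $M_e=e^{t_eQ}$ and $\pi$ stationary. In the *$\mathcal Q$+Γ model*, all branch lengths at a site are multiplied by one Gamma variable with mean 1 and unknown variance $v>0$. Each class has its own $Q$, $t$ and $v$. With $e_i$ the standard row vectors, put
$$\nu=\max_{Q\in\mathcal Q}\ \min_i\ \dim\operatorname{span}\{e_iQ^k:k\ge0\}\ \ge\ 2 .$$

**Theorem 2 (continuous-time models).** *There is $C=C(\kappa)$ such that, in the $\mathcal Q$-model and in the $\mathcal Q$+Γ model, the mixture on any $r\le\nu^n/n^C$ trees is generically identifiable. The same holds, with $\nu=3$, for K2P with separate parameters on every edge.*

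For GTR we have $\nu=\kappa$, since a generic $Q$ has simple spectrum and eigenvectors without zero entries. In that case the bound is optimal up to the polynomial factor.

**Theorem 3 (efficient reconstruction).** *Fix a reversible $Q$ with positive off-diagonal entries, and constants $0<f<g$ and $L\ge1$. There are $\gamma,C>0$ and a polynomial-time algorithm with the following property.*

*Let $T_1,\dots,T_r$ be any trees, with weights $w_i\ge n^{-\gamma}$ and any probability measures $\mu_i$ on $[1/L,L]$. Draw all branch lengths independently from densities on $[f,g]$ bounded by $n^\gamma$. Each site independently picks a class $i$ with probability $w_i$ and a rate $\lambda\sim\mu_i$, and evolves on $T_i$ with its lengths multiplied by $\lambda$.*

*From $n^C$ sites, the algorithm outputs the set $\{T_1,\dots,T_r\}$ with probability $1-O(1/n)$. It is not given $r$, the $w_i$ or the $\mu_i$.*

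This solves the problem of [MR2] for perturbed branch lengths, however similar the topologies are.

**Scope.** Theorems 1 and 2 do not cover submodels that tie unknown parameters across classes. We do not claim that the base $\nu$ is optimal for JC or K2P. Theorem 3 assumes bounded rates, whereas [MR1] allows unbounded rates on its single tree.

**Methods and credit.** Section 2 reduces uniqueness to a second-order local condition. It adapts to different analytic families an idea used for secant varieties in [CO, MM]. For Theorem 1 we verify the condition using a symmetry group common to all trees and the stationarity lemma of Blomenhofer and Casarotti [BC1, BC2]. For Theorem 2 there is no such group, and we degenerate to star trees instead. The related "no evolution" points were used in [CFM]. Theorem 3 builds on the site-clustering idea of [MR1, MR2].

## 2. A criterion for uniqueness

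Let $\Theta$ be a connected real-analytic manifold of dimension $d-1\ge1$, and let $p:\Theta\to V$ be analytic. In local coordinates put
$$E(\theta)=\operatorname{span}\{p,\ \partial_\zeta p\},\qquad O(\theta)=E(\theta)+\operatorname{span}\{\partial_\xi\partial_\zeta p\},$$
where $\xi,\zeta$ range over tangent vectors. These are the tangent and second osculating spaces of the cone $\{wp(\theta)\}$. Modulo $E(\theta)$, the vector $\partial_\xi\partial_\zeta p$ does not depend on the coordinates or on how $\zeta$ is extended to a vector field.

For a subspace $U\subseteq V$, call $\theta$ *rigid modulo $U$* if

- **(R1)** $\dim E(\theta)=d$ and $E(\theta)\cap U=0$;
- **(R2)** the only $\xi$ with $\partial_\xi\partial_\zeta p\in E(\theta)+U$ for all $\zeta$ is $\xi=0$.

Equivalently, the linear system
$$\partial_\xi\partial_kp=c_kp+\partial_{\eta_k}p+u_k\qquad(1\le k\le d-1)$$
in the unknowns $\xi,c_k,\eta_k$ and $u_k\in U$ has only the zero solution. So rigidity is an open condition on $(\theta,U)$. By analyticity, for fixed $U$ it holds for almost every $\theta$ as soon as it holds for one.

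**Proposition 4.** *Suppose all the maps $p_T$ are as above, with the same $d$. Fix $T_1,\dots,T_r$. Let $E_i$ be the space $E(\theta_i)$ for $p_{T_i}$, and let $U_i=\sum_{j\ne i}E_j$. Suppose that for almost all $(\theta_1,\dots,\theta_r)$, every $\theta_i$ is rigid modulo $U_i$. Then the mixture is generically identifiable.*

*Proof.* By scaling, we may let the weights range over $(0,\infty)$. There are finitely many competing lists $T'_1,\dots,T'_s$ with $s\le r$, so fix one. Write
$$x_i=w_ip_{T_i}(\theta_i),\qquad y_j=w'_jp_{T'_j}(\theta'_j),\qquad F=\sum_i x_i,\qquad G=\sum_j y_j.$$
Let $m=rd$. The hypothesis holds on an open set $\Omega$ of full measure. On $\Omega$ the $E_i$ are independent, so $F$ is an immersion.

*Step 1: reduction to coinciding manifolds.* The domain of $G$ has dimension at most $m$. By the area formula, the image of $\{\operatorname{rank}dG<m\}$ has $m$-dimensional Hausdorff measure zero. Its preimage in $\Omega$ is therefore null. So we need only consider points where $dG$ has rank $m$. There $s=r$ and the $y_j$ are independent.

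Cover these points, and $\Omega$, by countably many open sets on which $G$ and $F$ respectively are embeddings. Let $\mathcal M$ and $\mathcal M'$ be the images of one such set for $F$ and one for $G$. They are analytic submanifolds of dimension $m$. Near a common point, either they coincide or $\mathcal M\cap\mathcal M'$ is a proper analytic subset of $\mathcal M$, and hence null.

After discarding another null set, we may thus assume that $\mathcal M=\mathcal M'$ near the point considered. The primed parameters are then local analytic functions of the unprimed ones, with $F=G$.

*Step 2: the span of the components is determined.* The tangent space of $\mathcal M$ is $E=\bigoplus E_i$. The second fundamental form $\mathrm{II}:E\times E\to V/E$ is given by the second derivatives of any parametrization, modulo $E$. Let $R=\{u\in E:\mathrm{II}(u,\cdot)=0\}$.

Since $G$ is linear in $w'_j$, every first derivative of $\partial G/\partial w'_j$ lies in $E$. Hence $y_j\in R$.

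Now let $u=\sum_i(c_ix_i+\partial_{\xi_i}x_i)\in R$, where $\xi_i$ is tangent to $\Theta_{T_i}$. Pairing $u$ with $\partial_\zeta x_i$ gives $\partial_{\xi_i}\partial_\zeta x_i\in E=E_i+U_i$ for all $\zeta$. By (R2), $\xi_i=0$. Thus
$$y_j\in S:=\operatorname{span}(x_1,\dots,x_r)$$
throughout a neighbourhood of our point.

*Step 3: the components are determined.* Fix $j$ and write $y_j=\sum_ic_ix_i$, with analytic coefficients. Let $E'_j$ be the tangent space of the $j$th competing class. Differentiating in a direction $\xi$ of $\Theta_{T_i}$ gives $c_i\,\partial_\xi x_i\in E'_j+S$. So $c_i\neq0$ implies $E_i\subseteq E'_j+S$.

The space $(E'_j+S)/S$ has dimension at most $d-1$. The spaces $(E_i+S)/S$ are independent, and each has dimension $d-1\ge1$. Hence exactly one $c_i$ is nonzero.

So each $y_j$ is a multiple of one $x_i$. Since the $y_j$ are independent, this matching is a bijection. Since $\sum y_j=\sum x_i$, all the multiples equal 1. Summing coordinates recovers the weights. ∎

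## 3. Parsimony and star points

Fix a tree $T$. The *score* of a pattern is the least number of edges whose ends have different states, over all extensions of the pattern to the internal vertices. Let $V_k$ be the span of the $e_\sigma$ of score at most $k$.

Matrices act on row vectors. For a matrix $A$ and a leaf $a$, let $A^{(a)}$ be the operator on $V$ that applies $A$ in factor $a$. We use three elementary facts.

**(P1)** If all but $k$ edges carry the identity matrix, the resulting tensor lies in $V_k$, whatever the root vector and the other matrices are. Also $A^{(a)}V_k\subseteq V_{k+1}$.

**(P2)** A pattern that differs at the two ends of each of $k$ edge-disjoint leaf-to-leaf paths has score at least $k$. The tree contains three edge-disjoint leaf-to-leaf paths: join the leaves of a cherry, delete them, and repeat.

**(P3)** If $\sigma$ has score 1, there is a leaf $a$ such that every change of $\sigma_a$ gives score at least 2.

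To see (P3), consider the edge on which $\sigma$ changes. Its larger side contains a cherry $\{a,b\}$ and a third leaf $c$. Apply (P2) to the path from $a$ to $b$ and a path from $c$ to the other side.

A *star point* is a choice of parameters with $\pi>0$, identity matrices on the internal edges, and invertible matrices $M_a$ on the pendant edges. At a star point, let $\widehat u$ denote the result of applying $M_a^{-1}$ to $u$ at every leaf $a$. Then $\widehat p=\sum_i\pi_ie_{i\cdots i}$. A first-order variation $(\dot\pi,\dot M_e)$ gives
$$\widehat{\dot p}=\sum_i\dot\pi_i\,e_{i\cdots i}+\sum_e\sum_{i,j}\pi_i\,(\dot M_eM_e^{-1})_{ij}\;e_{\sigma(e,i,j)},$$
where $\sigma(e,i,j)$ equals $j$ below $e$ and $i$ elsewhere. For $i\ne j$ these patterns are distinct and nonconstant. The rows of $\dot M_eM_e^{-1}$ sum to zero. Therefore
$$\widehat{\dot p}\in V_1,\qquad\text{and}\qquad \widehat{\dot p}\in V_0\ \Longrightarrow\ \dot M_e=0\text{ for all }e. \tag{1}$$

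## 4. Proof of Theorem 1

### 4.1 One tree is rigid

**Lemma 5.** *In the $H$-equivariant model, almost every $\theta$ is rigid modulo $0$.*

*Proof.* By (1), we have $\dim E=d$ when all $M_e=I$. Since $p$ is polynomial, $\dim E=d$ almost everywhere. Take such a point, with all $M_e$ positive and invertible. Suppose $\partial_\xi\partial_\zeta p\in E$ for all $\zeta$, and put $u=\partial_\xi p$.

Let $A$ be an equivariant matrix with zero row sums. The vector field $\dot M_a=M_aA$ differentiates $p$ to $A^{(a)}p$. Differentiating again along $\xi$ gives
$$A^{(a)}u\in E. \tag{2}$$

*One cherry.* Let $\{a,b\}$ be a cherry, and let $a_i,b_i$ be the rows of $M_a,M_b$. Split $V=V_{ab}\otimes V_{\rm rest}$ and write $p=\sum_ia_i\otimes b_i\otimes c_i$, where $i$ is the state of the parent of the cherry. Put $K=\operatorname{span}(a_i\otimes b_i)$ and $K'=\operatorname{span}(c_i)$. By the product rule,
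$$E\subseteq K\otimes V_{\rm rest}+V_{ab}\otimes K'.$$
So modulo $V_{ab}\otimes K'$ we can write $u\equiv\sum_ia_i\otimes b_i\otimes z_i$, with $z_i\in V_{\rm rest}/K'$.

Let $J$ be the all-ones matrix and take $A=M_a^{-1}(J-\kappa I)M_a$. Then $a_iA=\sum_ja_j-\kappa a_i$, so (2) gives
$$\sum_{i,j}a_j\otimes b_i\otimes z_i\in K\otimes(V_{\rm rest}/K').$$
The $a_j\otimes b_i$ form a basis of $V_{ab}$. The terms with $j\neq i$ therefore force all $z_i=0$. Thus
$$u\in V_{ab}\otimes K'. \tag{3}$$

*Two cherries.* The internal vertices form a tree with at least five vertices and maximum degree at most 3. A longest path in it has at least four vertices, and its ends are the parents of two cherries. Decomposing according to the states $i,j$ of these ends gives
$$p=\sum_{i,j}\alpha_i\otimes m_{ij}\otimes\beta_j .$$
Here $\alpha_i$ and $\beta_j$ are the conditional laws of the two cherries. The vector $m_{ij}$ lists the joint probabilities of $i$, $j$ and the states of the remaining leaves.

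The $\kappa^2$ vectors $m_{ij}$ are independent. Indeed, take two interior vertices $y,y'$ of the path and one leaf branching off at each. Marginalizing the $m_{ij}$ to these two leaves gives a $\kappa^2\times\kappa^2$ matrix
$$(B_1\otimes B_2)^{\top}D\,(B_3\otimes B_4).$$
The matrix $D$ is diagonal and lists the positive joint law of the states at $y,y'$. The $B_k$ are transition matrices along paths leaving $y$ or $y'$, so they are invertible.

Applying (3) to both cherries gives vectors $\tilde\alpha_i,\tilde\beta_j$ with
$$u=\sum_{i,j}\tilde\alpha_i\otimes m_{ij}\otimes\beta_j=\sum_{i,j}\alpha_i\otimes m_{ij}\otimes\tilde\beta_j .$$
Hence $\tilde\alpha_i\otimes\beta_j=\alpha_i\otimes\tilde\beta_j$ for all $i,j$. It follows that $\tilde\alpha_i=c\,\alpha_i$ with $c$ independent of $i$. So $u=cp$, and $\dim E=d$ gives $\xi=0$. ∎

### 4.2 A symmetry group common to all trees

Let $X_T\subseteq V^H_{\mathbb C}$ be the Zariski closure of $\{wp_T(\theta)\}$. It is irreducible of dimension $d$.

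**Lemma 6.** *There is a group $\mathfrak G$ that acts linearly and irreducibly on $V^H_{\mathbb C}$ and preserves every $X_T$.*

*Proof.* First, $X_T$ is the closure of the set of tensors
$$x(\sigma)=\sum_{\text{internal states}}\ \prod_{e=(u,v)}M_e(\sigma_u,\sigma_v) \tag{4}$$
with arbitrary complex equivariant $M_e$. For one inclusion, absorb $w\operatorname{diag}(\pi)$ into an edge at the root. For the other, note that positive equivariant matrices are Zariski dense. They define a positive $H$-invariant Markov random field on $T$, whose root law and transition matrices belong to the model.

Hence $X_T$ is preserved by $A^{(a)}$ for every invertible equivariant $A$ and every leaf $a$.

Identify the states with $H\times[\kappa/|H|]$. For a character $\chi$ of $H$, put $\phi_\chi(h,l)=\chi(h)$. Given characters $\chi_1,\dots,\chi_n$ with trivial product, define the *twist*
$$x(\sigma)\mapsto x(\sigma)\prod_a\phi_{\chi_a}(\sigma_a).$$
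Let $\chi_e$ be the product of the $\chi_a$ over the leaves below $e$. In (4), replace $M_e(i,j)$ by $\phi_{\chi_e}(i)^{-1}M_e(i,j)\phi_{\chi_e}(j)$. These matrices are equivariant, and the new factors cancel at every internal vertex. The result is the twist of $x$. So twists preserve $X_T$.

Let $\mathfrak G$ be generated by the operators $A^{(a)}$ and the twists. Write $\mathbb C^\kappa=\bigoplus_\chi C_\chi$ for the isotypic decomposition. Then
$$V^H_{\mathbb C}=\bigoplus_{\chi_1\cdots\chi_n=1}C_{\chi_1}\otimes\dots\otimes C_{\chi_n}.$$
The operators $A^{(a)}$ generate $\prod_a\prod_\chi GL(C_\chi)$. Under this group the summands are irreducible and pairwise non-isomorphic. The twists permute the summands transitively, so $\mathfrak G$ acts irreducibly. ∎

The next lemma is a form of the stationarity lemma of [BC1, BC2], which goes back to Ådlandsvik and Nenashev. We include a proof. "General" means in a dense Zariski-open set.

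**Lemma 7.** *Let $\mathfrak G$ act irreducibly on $\mathbb C^N$. Let $\mathcal W_0,\dots,\mathcal W_k$ be irreducible $\mathfrak G$-invariant varieties of subspaces. Suppose the members of $\mathcal W_0$ have dimension $D$ and the members of the others have dimension $d$. If $(k+D-1)d<N$, then general members satisfy $W_0\cap(W_1+\dots+W_k)=0$.*

*Proof.* Suppose not. For a list $\alpha$ of indices in $[k]$, let $U$ be a sum of independently chosen general members of the listed families. Let $a(\alpha)=\dim(W_0\cap U)$ for general $W_0$.

Start with $\alpha=(1,\dots,k)$, for which $a\ge1$. Append an index as long as some index increases $a$. This stops after at most $D-1$ steps.

For the final list, replacing one summand of $U$ by a new general member $W'$ of the same family leaves $W_0\cap U$ unchanged. Indeed, the old and new intersections both lie in $W_0\cap(U+W')$ and have the same dimension as that space. Replacing the summands one at a time shows that $W_0\cap U=W_0\cap U'$ for general $W_0,U,U'$.

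Fixing $W_0$ and $U$, we find a nonzero vector that lies in the general $U'$. The vectors with this property form a $\mathfrak G$-invariant subspace, which must be $\mathbb C^N$. So $N=\dim U'\le(k+D-1)d$, a contradiction. ∎

### 4.3 Completion of the proof

At general points, the complexifications of $E(\theta)$ and $O(\theta)$ are the tangent and second osculating spaces of $X_T$. The closures of these two families of subspaces are irreducible, and they are $\mathfrak G$-invariant by Lemma 6. A statement about general members holds for almost all real parameters.

(a) We have $\dim O\le d(d+1)/2\le d^2$. Apply Lemma 7 with $k=r-1$ to the osculating spaces of class $i$ and the tangent spaces of the other classes. Since $r\le N/d-d^2$, it gives $O(\theta_i)\cap U_i=0$ almost everywhere. Together with Lemma 5, this shows that $\theta_i$ is rigid modulo $U_i$. Proposition 4 applies.

(b) Here $rd>N$. By the constant rank theorem, the fibre of $F$ through almost every point has positive dimension. The map $(w,\theta)\mapsto(x_1,\dots,x_r)$ is an immersion almost everywhere, so that fibre contains infinitely many different decompositions.

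(c) Let $k_0=\max(0,\lceil N/d\rceil-d+1)\le N/d$. By Lemma 7, the first $k_0$ general tangent spaces are independent. Their sum has codimension at most $d(d-1)$ in $V^H$. Each $X_T$ spans $V^H_{\mathbb C}$, by Lemma 6. So each further general tangent space lowers the codimension until it reaches zero. Hence the first $r-1$ classes give a submersion $F_{r-1}$ into $V^H$ at some parameter point $z_0$.

Choose $T'\ne T_r$ and any $\theta'$. For $z$ near $z_0$, small $w_r$ and any $\theta_r$, the vector
$$F_{r-1}(z)+w_r\bigl(p_{T_r}(\theta_r)-p_{T'}(\theta')\bigr)$$
is in the image of $F_{r-1}$. So the mixture also arises from $T_1,\dots,T_{r-1},T'$. Normalizing the weights finishes the proof. ∎

## 5. Proof of Theorem 2

We show that almost every parameter of one class is rigid modulo any fixed subspace of dimension less than $\nu^n/\mathrm{poly}(n)$.

Fix $T$, and fix $Q\in\mathcal Q$ attaining the maximum in the definition of $\nu$. For $t\in(0,\infty)^n$, let $P_t$ be the operator that applies $e^{t_aQ}$ at each leaf $a$.

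**Lemma 8.** *Let $W$ be spanned by $m$ of the vectors $e_\sigma$, and let $\dim U<\nu^{\,n-\log_2m}$. Then $P_tW\cap U=0$ for some $t\in(0,\infty)^n$.*

*Proof.* Otherwise the map $W\to V/U$ induced by $P_t$ always has a kernel. On a small box where its rank is constant, there is an analytic nonzero $w(t)\in W$ with $P_tw(t)\in U$.

Consider the patterns $\sigma$ with $w_\sigma\not\equiv0$. While more than one remains, pick a leaf at which they do not all agree, and keep those with a least frequent state occurring there. Each step at least halves their number. We obtain a set $B$ of at most $\log_2m$ leaves and a pattern $\sigma$ in the support of $w$, such that no other pattern in the support agrees with $\sigma$ on $B$.

Fix $(t_a)_{a\in B}$ so that $w_\sigma(t)\neq0$ on a box of the remaining variables. At each $a\in B$, apply $e^{-t_aQ}$ and take coordinate $\sigma_a$. This fixed linear map sends $P_tw(t)$ to
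$$w_\sigma(t)\bigotimes_{a\notin B}e_{\sigma_a}e^{t_aQ}.$$
As $t_a$ ranges over an interval, the vectors $e_{\sigma_a}e^{t_aQ}$ span a space of dimension at least $\nu$. So the image of $U$ has dimension at least $\nu^{n-|B|}$, a contradiction. ∎

We treat the $\mathcal Q$+Γ model. For the $\mathcal Q$-model, omit the parameter $v$ and the vector $h$ below.

The distribution without rate variation, $p^0$, depends linearly on $\bigotimes_ee^{t_eQ}=e^R$, where $R$ is the Kronecker sum of the matrices $t_eQ$. Averaging over the rate replaces $e^R$ by $\varphi_v(R)$, where
$$\varphi_v(z)=(1-vz)^{-1/v}=\exp\bigl(z+vz^2/2+\cdots\bigr).$$
The spectrum of $R$ is real and nonpositive. So $p$ extends analytically to a connected neighbourhood of $\{t_e\ge0,\ v\ge0\}\times\mathcal Q$. Writing $\partial_e=\partial/\partial t_e$, at $v=0$ we have
$$p=p^0,\qquad \partial_ap=Q^{(a)}p,\qquad \partial_vp=\tfrac12\sum_{e,e'}t_et_{e'}\,\partial_e\partial_{e'}p^0. \tag{5}$$

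Let $\theta_t$ be the star point with rate matrix $Q$, pendant lengths $t$, internal lengths $0$ and $v=0$.

**Lemma 9.** *If $P_tV_3\cap U=0$, then $\theta_t$ is rigid modulo $U$.*

*Proof.* Write a tangent vector as $\xi=\xi'+\beta\partial_v$, where $\xi'$ varies the lengths and $Q$. Put
$$u=\widehat{\partial_{\xi'}p}\in V_1,\qquad D=\sum_at_aQ^{(a)},\qquad h=\tfrac12D^2\widehat p\in V_2 .$$
By (5) and (P1),
$$\widehat{\partial_\xi p}=u+\beta h,\qquad \widehat{\partial_\xi\partial_ap}\equiv Q^{(a)}u+\beta\,Q^{(a)}(h+D\widehat p)\pmod{V_1}. \tag{6}$$
So $E$ and all the vectors $\partial_\xi\partial_ap$ lie in $P_tV_3$. It therefore suffices to prove that $\dim E=d$, and that $\partial_\xi\partial_ap\in E$ for all leaves $a$ forces $\xi=0$.

We first claim that
$$u\in V_0\ \Longrightarrow\ \xi'=0. \tag{7}$$
By (1), all $\dot M_e$ vanish. The matrix exponential has invertible derivative at a matrix with real spectrum, so each $t_aQ$ has zero variation. The mean rate of $t_aQ$ is $t_a$, so $\dot t_a=0$ and then $\dot Q=0$. On internal edges $\dot M_e=\dot t_eQ$, so $\dot t_e=0$. This proves (7).

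Next fix states $i\ne j$. Let $a,b,c$ be one endpoint from each of the three paths in (P2), in any order. For a set $B$ of leaves, let $\tau_B$ equal $j$ on $B$ and $i$ elsewhere. Then $\tau_{bc}$ has score 2 and $\tau_{abc}$ has score 3. Since $n\ge7$, only the term $\pi_ie_{i\cdots i}$ of $\widehat p$ contributes to the following coefficients:
$$h(\tau_{bc})=t_bt_c\pi_iQ_{ij}^2\ne0,\qquad (Q^{(a)}h)(\tau_{abc})=t_bt_c\pi_iQ_{ij}^3\neq0. \tag{8}$$

Suppose $c_0\widehat p+u+\beta h=0$. By (8), $h\notin V_1$, so $\beta=0$. Then (7) gives $\xi'=0$, and so $c_0=0$. Hence $\dim E=d$. Also $\widehat E\subseteq V_1+\mathbb Rh\subseteq V_2$.

Now suppose $\partial_\xi\partial_ap\in E$ for every leaf $a$. By (6), $\beta Q^{(a)}h\in V_2$ for every $a$, so (8) gives $\beta=0$. Hence for every leaf $a$ there is a scalar $c_a$ with
$$Q^{(a)}u-c_ah\in V_1.$$
Given $a$, choose $b,c$ as endpoints of two of the three paths that avoid $a$. Every pattern that agrees with $\tau_{bc}$ outside $a$ has score at least 2. So $(Q^{(a)}u)(\tau_{bc})=0$, and (8) gives $c_a=0$. Thus $Q^{(a)}u\in V_1$ for all $a$.

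Finally, let $\sigma$ have score 1. Take $a$ from (P3), and let $\sigma'$ differ from $\sigma$ only at $a$. Among the patterns that agree with $\sigma$ outside $a$, only $\sigma$ has score at most 1. Hence
$$0=(Q^{(a)}u)(\sigma')=u(\sigma)\,Q_{\sigma_a\sigma'_a}.$$
So $u(\sigma)=0$. Therefore $u\in V_0$, and (7) gives $\xi'=0$. ∎

*Proof of Theorem 2.* A pattern of score at most 3 is specified by a root state and at most three changes. So $m=\dim V_3\le\kappa(2n\kappa)^3$. The number $d$ of parameters per class is $O_\kappa(n)$. For a suitable $C(\kappa)$, the bound $r\le\nu^n/n^C$ therefore implies $rd<\nu^{n-\log_2m}$.

Fix $i$ and the parameters of all other classes. Then $\dim U_i<rd$. By Lemmas 8 and 9, some star point for $T_i$ is rigid modulo $U_i$. By analyticity, so is almost every $\theta_i$. Fubini's theorem gives the hypothesis of Proposition 4.

For K2P with separate parameters on every edge, $p$ is polynomial in the $M_e$. Use the same star points, with a K2P rate matrix $Q$ that has three distinct eigenvalues. Omit $v$, and let $\partial_a$ be the vector field $\dot M_a=M_aQ$. Now (7) is immediate from (1), and the rest of the proof is unchanged. ∎

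## 6. Proof of Theorem 3

Implied constants depend only on $Q,f,g,L$. We take $\gamma$ small, $k$ a large fixed power of $n$, and $n$ large. Unless stated otherwise, each event asserted below fails with probability at most $\exp(-n^{c})$ for some constant $c>0$.

Rescale time so that $Q$ has a right eigenvector $z$ with eigenvalue $-1$ and $\sum_j\pi_jz_j^2=1$. As in [MR2], put $Z_a=z_{\sigma_a}$. Call $\ell=(i,\lambda)$ the *label* of a site, and let $d_i$ be the tree metric of class $i$. By reversibility,
$$\rho_\ell(a,b):=\mathbb E[Z_aZ_b\mid\ell]=e^{-\lambda d_i(a,b)}.$$
This is $L$-Lipschitz in $\lambda\in[1/L,L]$.

We use the following result of [DMR], in the form stated in [MR1, Theorem 3]. Suppose a tree metric $d$ has branch lengths in $[f',g']$. Its topology can be computed in polynomial time from any symmetric $\hat d$ that satisfies $|\hat d-d|<f'/5$ whenever $\min(d,\hat d)<5g'\log n+f'/5$.

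We also need a concentration bound of a known type [Ko, Sh].

**Lemma 10.** *There are $c,\varepsilon>0$, depending only on $Q$ and $f/L$, with the following property. Suppose $Y(\sigma)$ changes by at most 1 when one leaf state changes. Then, given the label,*
$$\mathbb P(|Y-\mathbb EY|\ge y)\le2\exp(-cy^2/n^{2-\varepsilon}).$$

*Proof.* There is $\vartheta\in(0,1)$ that bounds the total variation distance between any two rows of $e^{tQ}$, for all $t\ge f/L$. Reveal the vertex states in breadth-first order.

Changing the state at $v$ affects only the conditional law of its descendants. These can be coupled so that a leaf $j$ edges below $v$ disagrees with probability at most $\vartheta^j$. So the martingale increment at $v$ is at most $\delta_v=\sum_a\vartheta^{j(v,a)}$. The sum is over the leaves $a$ at or below $v$, and $j(v,a)$ counts the edges between them.

We have $\sum_v\delta_v\le n/(1-\vartheta)$. Splitting the sum at depth $\frac12\log_2n$ gives
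$$\delta_v\le3\sqrt n+n\vartheta^{(\log_2n)/2}\le4n^{1-\varepsilon}.$$
Thus $\sum_v\delta_v^2=O(n^{2-\varepsilon})$, and Azuma's inequality applies. ∎

**Step 1: the classes are separated.** Each $T_i$ has a set $\mathcal N_i$ of at least $n/4$ disjoint pairs of leaves, each pair at most three edges apart (compare [SS, MR1]). Indeed, suppose there are $q$ cherries. The $n-2q$ internal vertices adjacent to exactly one leaf form at most $2q-3$ paths. Take the cherries, and pair consecutive leaves along these paths. This gives at least $q+\max(0,(n-4q)/2)\ge n/4$ pairs.

Fix labels $\ell=(i,\lambda)$ and $\ell'=(j,\lambda')$ with $i\ne j$. Condition on all branch lengths except one pendant length of $T_i$ in each pair of $\mathcal N_i$. The values $\rho_\ell(a,b)$ for $ab\in\mathcal N_i$ are then independent, with densities $O(n^\gamma)$. So for a small constant $c'$, each differs from $\rho_{\ell'}(a,b)$ by at least $c'n^{-\gamma}$ with probability at least $1/2$.

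By Hoeffding's inequality, at least $n/16$ of them do so, except with probability $e^{-n/32}$. Take a union bound over $i,j$ and a grid of rates with mesh $1/n$, and use the Lipschitz bound. For all labels from different classes, we get
$$\sum_{ab\in\mathcal N_i}\bigl(\rho_\ell(a,b)-\rho_{\ell'}(a,b)\bigr)^2\ge S:=n^{1-3\gamma}. \tag{9}$$
Fix branch lengths for which (9) holds.

**Step 2: a sparse graph of close pairs.** Let $\tau=n^{-\gamma}e^{-3gL}$. Use $k$ sites to estimate every $\mathbb E[Z_aZ_b]$ to within $\tau/4$. Let $\Upsilon$ consist of the pairs whose estimate is at least $\tau/2$. It contains every $\mathcal N_i$.

Each pair in $\Upsilon$ is at most $(L/f)\log(4/\tau)$ edges apart in some $T_i$. Since $r\le n^\gamma$, the graph $\Upsilon$ has maximum degree $n^{O(\gamma)}$. We condition on $\Upsilon$ from now on.

**Step 3: clustering the sites.** Take $k$ new *main* sites and $k^2$ new *witness* sites. For sites $s,u$ with labels $\ell(s),\ell(u)$, define
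$$\hat K(s,u)=\sum_{ab\in\Upsilon}Z^s_aZ^s_bZ^u_aZ^u_b,\qquad K(s,u)=\sum_{ab\in\Upsilon}\rho_{\ell(s)}(a,b)\,\rho_{\ell(u)}(a,b).$$
Apply Lemma 10 first to site $s$ with site $u$ fixed, and then to the conditional mean as a function of site $u$. Both functions have Lipschitz constant $n^{O(\gamma)}$. So $|\hat K-K|\le y:=n^{1-\varepsilon/4}$ for all main sites $s$ and witnesses $u$.

For main sites $s,s'$, put
$$D(s,s')=\max_{u\text{ witness}}|K(s,u)-K(s',u)|,$$
and define $\hat D$ in the same way from $\hat K$. Then $|\hat D-D|\le2y$.

Divide the labels into $O(rn)$ cells, each consisting of one class and a rate interval of length at most $1/n$. A cell of probability $q$ contains a main site but no witness with probability at most $kq(1-q)^{k^2}\le1/k$. So with probability $1-O(1/n)$, every main site has a witness in its cell.

The function $K$ is $n^{1+O(\gamma)}$-Lipschitz in each rate. This has two consequences.

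- Suppose $s,s'$ belong to different classes. By (9), $K(s,s)-2K(s,s')+K(s',s')\ge S$. Using witnesses in the cells of $s$ and $s'$ gives $D(s,s')\ge S/2-n^{O(\gamma)}>S/4$.
- Suppose $s,s'$ belong to the same class and their rates differ by at most $n^{-C'\gamma}$, for a suitable constant $C'$. Then $\hat D(s,s')\le S/8$.

Let $\mathcal G(x)$ be the graph joining main sites with $D\le x$, and define $\hat{\mathcal G}(x)$ from $\hat D$. By the second consequence, $\hat{\mathcal G}(S/8)$ has at most $n^{O(\gamma)}$ components. For small $\gamma$, the interval $[S/8,S/4]$ contains more than that many consecutive intervals of length $4y$. So the algorithm can find one, $[x-2y,x+2y]$, at whose two ends $\hat{\mathcal G}$ has the same components. Since
$$\hat{\mathcal G}(x-2y)\subseteq\mathcal G(x)\subseteq\hat{\mathcal G}(x+2y),$$
these are exactly the components of $\mathcal G(x)$. By the first consequence, each lies within one class.

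Keep the components with at least $\sqrt k$ sites. Every class has at least $kn^{-\gamma}/2$ main sites, so it contributes a kept component.

The components of the graphs $\mathcal G(x)$, over all $x$, are nested or disjoint. So there are fewer than $2k$ of them, and they depend only on the labels. Condition on the labels. By a union bound, it now suffices to treat a *fixed* set of at least $\sqrt k$ independent sites from one class. In particular, the clustering causes no selection bias.

**Step 4: one class with unknown rates.** Let $d$ be the metric of the class. Split the set into two halves, in sample order. For either half, let $\Phi(x)$ be the average of $e^{-\lambda_sx}$ over its sites, and let $\hat\rho(a,b)$ be the average of $Z_a^sZ_b^s$. Then $-(\log\Phi)'\in[1/L,L]$. By Hoeffding's inequality,
$$|\hat\rho(a,b)-\Phi(d(a,b))|\le k^{-1/5}\quad\text{for all }a\neq b. \tag{10}$$

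Use the first half to find many pairs at nearly the same distance. Cut $[e^{-3gL}/2,\,2]$ into $O(n^\gamma)$ intervals of length at most $n^{-\gamma}$. For each interval, find a maximum matching among the pairs whose $\hat\rho$ lies in it. Let $\mathcal A$ be the largest of these matchings. The pigeonhole principle, applied to $\mathcal N_i$, gives $|\mathcal A|=\Omega(n^{1-\gamma})$. By (10), all pairs in $\mathcal A$ have distance $d_0+O(n^{-\gamma})$. Here $d_0$ is unknown, but lies between two known positive constants.

For each site $s$ of the second half, compute
$$\hat\lambda_s=-\log\Bigl(\frac1{|\mathcal A|}\sum_{ab\in\mathcal A}Z^s_aZ^s_b\Bigr).$$
Lemma 10, with deviation $n^{1-2\gamma}$, gives $\hat\lambda_s=\lambda_sd_0+O(n^{-\gamma})$ for all these sites.

From now on $\Phi$ and $\hat\rho$ refer to the second half. Let $\hat\Phi(x)$ be the average of $e^{-\hat\lambda_sx}$. Then $\hat\Phi(x)=(1+o(1))\Phi(d_0x)$ for $x=O(\log n)$, and $-(\log\hat\Phi)'$ is bounded below by a positive constant. Define
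$$\hat d(a,b)=\hat\Phi^{-1}(\hat\rho(a,b)),$$
with value $\infty$ if $\hat\rho(a,b)\le0$.

Fix a constant $B$, and suppose $\min(d/d_0,\hat d)\le B\log n$ at a pair. Then one of $\Phi(d)$ and $\hat\rho$ is at least $n^{-O(B)}$. If $k$ is a large enough power of $n$, then (10) shows that their ratio is $1+o(1)$. In particular $d=O(\log n)$. So $\hat\Phi(\hat d)=(1+o(1))\hat\Phi(d/d_0)$, and hence $\hat d=d/d_0+o(1)$.

The metric $d/d_0$ has branch lengths in a known interval $[f',g']$. Take $B=6g'$. The result of [DMR] then recovers the topology of the class. Applying this to every kept component gives exactly the set $\{T_1,\dots,T_r\}$. The algorithm uses $k^2+2k$ sites and polynomial time. ∎

## References

- [AAR] E. Allman, C. Ané, J. Rhodes, *Identifiability of a Markovian model of molecular evolution with gamma-distributed rates*, Adv. Appl. Probab. 40 (2008).
- [APRS] E. Allman, S. Petrović, J. Rhodes, S. Sullivant, *Identifiability of 2-tree mixtures for group-based models*, arXiv:0909.1854.
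- [B+] H. Baños et al., *Dimensions of group-based phylogenetic mixtures*, arXiv:1711.08686.
- [BC1] A. T. Blomenhofer, A. Casarotti, *Nondefectivity of invariant secant varieties*, arXiv:2312.12335.
- [BC2] A. T. Blomenhofer, A. Casarotti, *On defectivity of joins, reducible secants and Fröberg's conjecture*, arXiv:2509.10443.
- [CFK] M. Casanellas, J. Fernández-Sánchez, A. Kedzierska, *The space of phylogenetic mixtures for equivariant models*, arXiv:1110.0920.
- [CFM] M. Casanellas, J. Fernández-Sánchez, M. Michałek, *Local equations for equivariant evolutionary models*, Adv. Math. 315 (2017).
- [Ch] J. Chang, *Full reconstruction of Markov models on evolutionary trees: identifiability and consistency*, Math. Biosci. 137 (1996).
- [CO] L. Chiantini, G. Ottaviani, *On generic identifiability of 3-tensors of small rank*, SIAM J. Matrix Anal. Appl. 33 (2012).
- [DMR] C. Daskalakis, E. Mossel, S. Roch, *Phylogenies without branch bounds: contracting the short, pruning the deep*, SIAM J. Discrete Math. 25 (2011).
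- [HS] B. Hollering, S. Sullivant, *Identifiability in phylogenetics using algebraic matroids*, arXiv:1909.13754.
- [Ko] L. Kontorovich, *Measure concentration of Markov tree processes*, arXiv:math/0608511.
- [KS] B. Kagy, S. Sullivant, *Identifiability of large phylogenetic mixtures for many phylogenetic model structures*, arXiv:2508.05832.
- [LS] C. Long, S. Sullivant, *Identifiability of 3-class Jukes–Cantor mixtures*, arXiv:1406.7256.
- [MM] A. Massarenti, M. Mella, *Bronowski's conjecture and the identifiability of projective varieties*, Duke Math. J. 173 (2024).
- [MR1] E. Mossel, S. Roch, *Identifiability and inference of non-parametric rates-across-sites models on large-scale phylogenies*, arXiv:1108.0129.
- [MR2] E. Mossel, S. Roch, *Phylogenetic mixtures: concentration of measure in the large-tree limit*, Ann. Appl. Probab. 22 (2012).
- [MS] F. Matsen, M. Steel, *Phylogenetic mixtures on a single tree can mimic a tree of another topology*, arXiv:0704.2260.
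- [RS] J. Rhodes, S. Sullivant, *Identifiability of large phylogenetic mixture models*, arXiv:1011.4134.
- [Sh] C. Shriver, *Concentration of broadcast models on trees*, arXiv:1908.08121.
- [SS] M. Steel, L. Székely, *On the variational distance of two trees*, Ann. Appl. Probab. 16 (2006).
- [SSH] M. Steel, L. Székely, M. Hendy, *Reconstructing trees when sequence sites evolve at variable rates*, J. Comput. Biol. 1 (1994).
- [W+] T. Wong et al., *MAST: phylogenetic inference with mixtures across sites and trees*, Syst. Biol. 73 (2024).
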